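\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=teal]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\St}{\mathscr S}
\newcommand{\K}{\mathcal K}
\newcommand{\fw}{\twoheadrightarrow}
\newcommand{\bw}{\twoheadleftarrow}
\newcommand{\via}[1]{\mathrel{\overset{#1}{\text{---}}}}

\title{Proper-walk connection number of graphs:\\ a short proof by orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The proper-walk connection number of a connected graph is the least number of edge colours with which any two vertices can be joined by a walk that changes colour at every step. Bang-Jensen, Bellitto and Yeo determined this number for all graphs and showed that an optimal colouring can be computed in polynomial time. We give a short proof of their theorem that relies only on Robbins' orientation theorem and a depth-first search tree. The proof also yields a linear-time algorithm.
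\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph whose edges are coloured, adjacent edges being allowed to share a colour. A walk is \textbf{properly coloured} if any two consecutive edges on it have different colours. The colouring is \textbf{connecting} if any two vertices are joined by such a walk, which may repeat vertices and edges. The \textbf{proper-walk connection number} of $G$ is the least $k\geqslant 1$ for which $G$ has a connecting colouring with colours from $\{1,\dots,k\}$.

The analogous parameter for paths was defined by Borozan et al.\ \cite{Borozan}, and the version for walks by Melville and Goddard \cite{MG}. The latter showed that three colours suffice for all graphs other than trees, and that two suffice for bridgeless graphs and for graphs with two edge-disjoint odd cycles. They also settled the bipartite case, as did Ducoffe, Marinescu-Ghemeci and Popa \cite{DMP}. Bang-Jensen, Bellitto and Yeo \cite{BBY} then solved the following problem for all graphs, by a characterization in terms of the edges that lie on every odd cycle, which they call stubborn.

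\begin{center}
\fbox{\parbox{0.93\linewidth}{\textbf{Connecting edge-colouring}\\[3pt]
\textbf{Input:} A connected graph $G$.\\
\textbf{Output:} A connecting colouring of $G$ with the fewest possible colours.}}
\end{center}

The difficulty lies in deciding which non-bipartite graphs can be connected with two colours, and the only proof we know is that of \cite{BBY}. There, necessity comes from counting pairs of consecutive edges of the same colour on odd closed walks. Sufficiency takes three constructions, for graphs with two edge-disjoint odd cycles, for the other graphs without stubborn edges, and for graphs with stubborn edges. The second construction needs three odd cycles with no common edge, two of which meet in a minimal path, and a proof that two colourings by distance agree on this path. The third uses Menger's theorem and distinguishes six types of pairs of vertices.

The purpose of this paper is to give a simpler proof of the full result (Theorem~\ref{main}). We read a 2-edge-colouring as an orientation of a spanning bipartite subgraph, the other edges being places where a walk turns from following the arcs to going against them, or conversely. Necessity then amounts to the fact that an oriented path has a source. For sufficiency we always start from the same orientation, in which all bridges point towards one vertex. If there is no stubborn edge, a depth-first search supplies two turning edges that connect all pairs at once (Lemma~\ref{dfs}). This step replaces the whole analysis of intersecting odd cycles.

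Several ingredients are borrowed. The statement, and the notions of stubborn edge and $\St$-free component, come from \cite{BBY}. The correspondence between colourings and orientations of bipartite graphs is classical \cite[Section 16.7]{BG}, and is combined with Robbins' theorem in \cite{MG}. Its extension in Section~\ref{secor} is the usual description of a bidirected graph \cite{EJ}. Turning round twice is the idea behind the treatment of two edge-disjoint odd cycles in \cite{MG}. Spanning bipartite subgraphs and their bridges have been used for the path version, for instance in \cite{CHL}, and it is algorithmic folklore that a depth-first search detects the edges common to all odd cycles. The known results of Sections~\ref{secother} and~\ref{secbip} are reproved, so that nothing is assumed from \cite{BBY} or \cite{MG}.

\subsection*{Terminology and definitions}

Graphs are finite and simple, and walks may have length $0$. From now on, $G=(V,E)$ is a connected graph.

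A bridge $f$ of a connected graph $H$ \textbf{separates} two vertices if they lie in different components of $H-f$. Deleting all bridges leaves the \textbf{2-edge-connected components} of $H$ (a single vertex counts as 2-edge-connected), and contracting these in $H$ gives the \textbf{bridge tree}. A \textbf{chain} is a connected graph whose bridge tree is a path, possibly with one node. Adding an edge $xy$ puts on a cycle exactly those bridges that separate $x$ from $y$. Hence \emph{the chains are the graphs that become 2-edge-connected after the addition of at most one edge}, where the new edge may be parallel to an old one.

An edge $e$ is \textbf{stubborn} if $G-e$ is bipartite. Equivalently, $e$ lies on every odd cycle, or on every odd closed walk. The set of stubborn edges is denoted by $\St$, and the \textbf{$\St$-free components} are the vertex sets of the components of $(V,E\setminus\St)$.

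In an orientation, $x$ \textbf{reaches} $y$ if there is a directed walk from $x$ to $y$. The orientation is \textbf{strong} if every vertex reaches every other, and \textbf{unilateral} if, of any two vertices, at least one reaches the other. We use two classical facts.
\begin{itemize}
\item Every 2-edge-connected graph has a strong orientation (Robbins \cite{Robbins}).
\item Every connected graph has a \textbf{depth-first search tree}, that is, a rooted spanning tree such that each edge of the graph joins a vertex to one of its ancestors \cite{Tarjan}.
\end{itemize}
These objects, and the bridge tree, can be computed in linear time \cite{Tarjan,BG}.

\section{The cases $k\neq 2$}\label{secother}

\subsection{Complete graphs and trees}

With a single colour, properly coloured walks have at most one edge. So one colour suffices exactly when $G$ is complete.

A properly coloured walk never uses an edge twice in a row, so in a tree it is a path. A colouring of a tree is therefore connecting exactly when adjacent edges have different colours. This requires as many colours as the maximum degree $\Delta(G)$, and colouring greedily from a root uses no more.

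\subsection{Graphs with a cycle}

\begin{theorem}[\cite{MG}]\label{three}
If $G$ is not a tree, then it has a connecting 3-edge-colouring.
\end{theorem}

\begin{proof}
Colour a cycle $C$ with three colours so that adjacent edges differ. Take a spanning forest of $G$ in which each tree contains exactly one vertex of $C$, its root. In each tree, alternate two colours level by level, starting with the colour that $C$ misses at the root. Colour the remaining edges arbitrarily. To go from $x$ to $y$, climb to the root of $x$, follow $C$ to the root of $y$ (making a full turn if the roots coincide) and descend to $y$.
\end{proof}

\section{Connecting 2-edge-colouring}

In this section the colours are $1$ and $2$.

\subsection{Colourings as orientations}\label{secor}

Fix a partition of $V$ into two \textbf{sides} $V_1$ and $V_2$. Call an edge \textbf{inner} if its ends are on the same side, and let $H$ be the spanning bipartite subgraph formed by the other edges. Given a colouring, say that an edge \textbf{leaves} its end $v\in V_i$ if it has colour $i$, and that it \textbf{enters} $v$ otherwise.

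An edge of $H$ leaves one end and enters the other, whereas an inner edge leaves both ends or enters both. Thus \emph{choosing a colouring is the same as choosing an orientation of $H$ and deciding, for each inner edge, whether it leaves or enters its ends}. Two edges at $v$ have different colours exactly when one enters $v$ and the other leaves it, which gives the following rule.
\begin{equation}\label{rule}
\parbox{0.85\linewidth}{\emph{A walk is properly coloured if and only if, each time it passes through a vertex, one of the two edges used enters that vertex and the other leaves it.}}
\end{equation}
In particular, the properly coloured walks of $H$ are its directed walks and their reverses. We write $x\fw y$ for a directed walk of $H$ from $x$ to $y$, and $y\bw x$ for its reverse.

If $H$ is connected and $b\in V$, an \textbf{orientation towards $b$} is one in which every 2-edge-connected component of $H$ is strong and every bridge $f$ points to the component of $H-f$ that contains $b$. It exists by Robbins' theorem. In such an orientation,
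\begin{equation}\label{reach}
\text{\emph{$x$ reaches $y$ unless some bridge separates $y$ from both $x$ and $b$.}}
\end{equation}
Indeed, if there is no such bridge, then a path from $x$ to $y$ crosses each of its bridges forwards, and its segments inside the 2-edge-connected components can be replaced by directed paths.

For $a,b\in V$, delete from $H$ all the bridges that separate $a$ from $b$, and let $\K(a,b)$ be the vertex set of the component that contains $a$.

\begin{lemma}\label{towards}
Let $H$ be connected and oriented towards $b$, and let $\K=\K(a,b)$. Then every vertex reaches $b$, and every vertex of $\K$ reaches $a$. If $\K\neq V$, then $b\notin\K$ and exactly one edge of $H$ joins $\K$ to $V\setminus\K$.
\end{lemma}

\begin{proof}
The first two claims are the cases $y=b$ and $y=a$ of \eqref{reach}. The deleted bridges form a path in the bridge tree from the node of $a$ to the node of $b$, and only the first of them has an end in $\K$. This gives the last claim.
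\end{proof}

\subsection{Bipartite graphs}\label{secbip}

The next theorem is found in \cite{MG,DMP,BBY}. To our knowledge, the equivalence of (ii) and (iii), which holds for all connected graphs, goes back to \cite{CHSW}.

\begin{theorem}\label{bip}
If $G$ is bipartite, the following are equivalent:
{\rm (i)}~$G$ has a connecting 2-edge-colouring;
{\rm (ii)}~$G$ has a unilateral orientation;
{\rm (iii)}~$G$ is a chain.
\end{theorem}

\begin{proof}
Take the bipartition as sides. Then $H=G$, and \eqref{rule} shows that (i) and (ii) are equivalent. If $G$ is a chain, orient it towards a vertex in an end node of its bridge tree. This orientation is unilateral by \eqref{reach}. If $G$ is not a chain, some node of the bridge tree is incident with three bridges. In any orientation, two of them both point to this node or both point away from it. Take one vertex beyond each of these two bridges. Neither reaches the other.
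\end{proof}

\subsection{Stubborn edges and $\St$-free components}

\begin{lemma}\label{stubborn}
Suppose that $G$ is not bipartite and that $e=ab$ is stubborn. Then $H=G-e$ is connected, $a$ and $b$ are on the same side of its bipartition, and the other stubborn edges of $G$ are the bridges of $H$ that separate $a$ from $b$.
\end{lemma}

\begin{proof}
Since $e$ lies on an odd cycle, $H$ is connected and contains an even path from $a$ to $b$. Since $H$ is bipartite, the odd cycles of $G$ are exactly the paths of $H$ from $a$ to $b$, closed up by $e$. So another edge is stubborn if and only if it lies on all these paths.
\end{proof}

Consequently, $\K(a,b)$ is the $\St$-free component containing $a$, and contracting the $\St$-free components turns $H$ into a path. Moreover, every $\St$-free component $\K$ contains an end of a stubborn edge, so $G-\K$ is bipartite.

\begin{prop}\label{necessary}
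If $G$ is not bipartite and has a connecting 2-edge-colouring, then $G-\K$ is empty or a chain for some $\St$-free component $\K$.
\end{prop}

\begin{proof}
If $\St=\emptyset$, take $\K=V$. Otherwise, let $e$ be stubborn and take the bipartition of $H=G-e$ as sides, so that $e$ is the only inner edge. After exchanging the colours if necessary, $e$ leaves its ends. Contracting the $\St$-free components turns $H$ into an oriented path, which has a source. Hence some $\St$-free component $\K$ cannot be reached from any vertex outside it.

Consider a properly coloured walk between $x,y\notin\K$. If it avoids $e$, it is $x\fw y$ or $x\bw y$. If it uses $e$, then by \eqref{rule} the next edge, if any, is an arc of $H$ traversed backwards, and so are all later edges. Symmetrically, all earlier edges are arcs traversed forwards. In each case, every vertex of the walk is reached from $x$ or from $y$, so the walk avoids $\K$. Thus the colouring connects the bipartite graph $G-\K$, which is empty or a chain by Theorem~\ref{bip}.
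\end{proof}

\subsection{Graphs without stubborn edges}

\begin{lemma}\label{dfs}
If $G$ is not bipartite, then one can find in linear time either a stubborn edge, or two sides for which $H$ is connected together with distinct inner edges $e=ab$ and $g=pq$ such that $p,q\in\K(a,b)$.
\end{lemma}

\begin{proof}
Take a depth-first search tree $T$, and let the sides be the vertices of odd depth and those of even depth. Then $H$ contains $T$, so it is connected. As $G$ is not bipartite, there is an inner edge. Choose one, $e=ab$ with $a$ an ancestor of $b$, so that \emph{$a$ is as deep as possible}, and put $\K=\K(a,b)$. We are done if another inner edge has both ends in $\K$, so assume that none has.

If $\K=V$, then $e$ is the only inner edge, and it is stubborn. Otherwise, let $f$ be the unique edge of $H$ between $\K$ and $V\setminus\K$. It lies on the path of $T$ from $a$ down to $b$, and $V\setminus\K$ is the vertex set of the subtree of $T$ below $f$. All these vertices are deeper than $a$, so no inner edge has both ends among them. Therefore every inner edge joins $\K$ to $V\setminus\K$. Moving each vertex of $V\setminus\K$ to the opposite side now leaves $f$ as the only inner edge, so $f$ is stubborn.

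Computing $T$, $e$ and $\K$ and scanning the inner edges takes linear time.
\end{proof}

\begin{theorem}\label{nostubborn}
If $G$ is not bipartite and has no stubborn edge, then it has a connecting 2-edge-colouring.
\end{theorem}

\begin{proof}
Take the sides and the edges $e=ab$ and $g=pq$ of Lemma~\ref{dfs}. Orient $H$ towards $b$, let $e$ leave its ends, let $g$ enter its ends, and colour the other inner edges arbitrarily. By Lemma~\ref{towards}, any two vertices $x$ and $y$ are joined by a walk
\[
x\fw b\via{e}a\bw p\via{g}q\fw a\via{e}b\bw y .
\]
It is properly coloured by \eqref{rule}, even if some of the four directed walks have length~$0$.
\end{proof}

For example, let $G$ consist of a complete graph on $v_1,v_2,v_3,v_4$ with arbitrary trees attached. It has no stubborn edge and no two edge-disjoint odd cycles. A search along $v_1v_2v_3v_4$ gives $e=v_2v_4$ and $g=v_1v_3$. The cycle $v_1v_2v_3v_4v_1$ becomes a directed cycle, and the trees are directed towards it.

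\subsection{Characterization of the non-bipartite graphs that need at most two colours}

\begin{theorem}\label{nonbip}
Suppose that $G$ is not bipartite. Then $G$ has a connecting 2-edge-colouring if and only if $G-\K$ is empty or a chain for some $\St$-free component $\K$.
\end{theorem}

\begin{proof}
By Proposition~\ref{necessary} and Theorem~\ref{nostubborn}, it remains to construct a colouring when $\St\neq\emptyset$ and $\K$ is as in the statement. Choose a stubborn edge $e=ab$ with $a\in\K$, and take the bipartition of $H=G-e$ as sides. Then $\K=\K(a,b)$ by Lemma~\ref{stubborn}. Orient $H$ towards $b$ and let $e$ leave its ends. If $\K=V$, Lemma~\ref{towards} gives, for all $x$ and $y$, the properly coloured walk
\begin{equation}\label{walk}
x\fw a\via{e}b\bw y .
\end{equation}

Otherwise, let $uw$ be the unique edge of $H$ with $u\in\K$ and $w\notin\K$. Every vertex of $\K$ has a directed path to $a$, which must stay in $\K$, and one to $b$, which must exit through $uw$. So every vertex of $\K$ reaches $a$ and $w$, however we reorient the bipartite chain $G-\K=H-\K$. Give this chain a unilateral orientation (Theorem~\ref{bip}), reversed if necessary so that $w$ reaches $b$.

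Two vertices outside $\K$ are now joined by a directed walk. Let $x\in\K$ and $y\in V$. If $w$ reaches $y$, use $x\fw w\fw y$. If not, then $y$ reaches $w$ and hence $b$, and we use \eqref{walk}.
\end{proof}

\section{Conclusion}

We can now deduce the theorem of Bang-Jensen, Bellitto and Yeo. Recall that a chain is a graph that becomes 2-edge-connected after the addition of at most one edge.

\begin{theorem}[\cite{BBY}]\label{main}
The proper-walk connection number of a connected graph $G$ is given by the first of the following cases that applies:
\begin{itemize}
\item $1$ when $G$ is complete;
\item $\Delta(G)$ when $G$ is a tree;
\item $2$ when $G$ is a bipartite chain;
\item $2$ when $G$ is not bipartite and $G-\K$ is empty or a chain for some $\St$-free component $\K$;
\item $3$ in all remaining cases.
\end{itemize}
A connecting colouring with this number of colours can be computed in polynomial time.
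\end{theorem}

\begin{proof}
Section~\ref{secother} settles complete graphs and trees, and shows that the answer is $2$ or $3$ for all other graphs. Theorems~\ref{bip} and~\ref{nonbip} decide between these values. To find the case that applies, compute $\St$ with one bipartiteness test per edge, and compute the bridge tree of $G$ and of each non-empty $G-\K$. The colouring is then built as in the corresponding proof, using a bounded number of graph searches.
\end{proof}

\paragraph{Linear time.} A small refinement gives running time $O(|V|+|E|)$. Only the tests for a non-bipartite graph need to be improved. Apply Lemma~\ref{dfs}. If it returns two inner edges, the proof of Theorem~\ref{nostubborn} gives a connecting 2-edge-colouring directly. Suppose that it returns a stubborn edge $ab$, and let $R_1,\dots,R_k$ be the nodes on the path from $a$ to $b$ in the bridge tree of $G-ab$. By Lemma~\ref{stubborn}, this tree gives the $\St$-free components $\K_i\supseteq R_i$, and the stubborn edges join $R_i$ to $R_{i+1}$, with indices modulo $k$.

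If the tree has no other node, then $G-\K_1$ is empty or a chain. Otherwise, some $R_i$ is incident with a bridge $f$ of $G-ab$ that is not on the path, and $f$ is also a bridge of $G$. For $j\notin\{i-1,i,i+1\}$, the edge $f$ and the two stubborn edges at $R_i$ are three bridges of $G-\K_j$ incident with $R_i$, so $G-\K_j$ is not a chain. Hence at most three components have to be tested, each in linear time.

\medskip
The walks in Theorem~\ref{nostubborn} traverse the edge $e$ twice, so our argument does not cover the variants for trails and paths raised in \cite{BBY}. It would be interesting to know whether orientations of a spanning bipartite subgraph also help with those problems.

\end{document}
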